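# Spectral identification of the kernels of multivariate Hawkes processes with hidden subprocesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bartlett spectrum determines a stationary multivariate Hawkes process when all subprocesses are recorded, but not when some are hidden. We show that higher-order spectra recover the missing dynamics. Fix any directed graph and any excitation kernels. For all background rates and interaction weights outside an algebraic hypersurface, the recorded subprocesses determine every kernel upstream of them, among all Hawkes processes of no larger dimension. A single recorded subprocess is enough, and kernels between two hidden subprocesses are included. The only ambiguities are the labels and time origins of the hidden subprocesses. No parametric form, smoothness or moment condition is imposed. For completely monotone kernels, such as exponential, Omori and Mittag-Leffler kernels, the condition on the weights is explicit and the time shifts disappear. We also construct a consistent estimator of the hidden kernels, which attains the rate $\sqrt T$ in smooth parametric families. An example shows that exceptional weights do occur.

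## 1 Introduction

A stationary multivariate Hawkes process is determined by its mean and its Bartlett spectral density matrix (Bacry and Muzy, 2016). This fact underlies Whittle estimation, whose asymptotic theory was developed by Cheysson and Lang (2022) and extended to multivariate processes with heavy-tailed kernels by Tang, Kresin, Baeumer and Wang (2026). It requires every subprocess to be recorded. In applications this is rare: most neurons of a circuit are not measured, and a catalog covers only some of the interacting faults or markets.

With hidden subprocesses, second-order information is insufficient. Already Hawkes (1971) exhibited a self-exciting process with the spectrum of a doubly stochastic one, and Bonnet et al. (2025) found similar ambiguities under Poisson noise. The positive results known to us mainly concern graphs and integrated kernels. Wang and Shojaie (2021) and Mossel and Sridhar (2026) learn the edges between recorded nodes. Jin and Huang (2026) detect hidden nodes through rank constraints on covariances, assuming a common kernel shape and suitable paths to several recorded nodes. Jung and Lee (2026) use integrated third cumulants to identify the interactions matrix locally, in dimensions two and three, in the presence of an exogenous signal. None of these results identifies arbitrary kernels attached to hidden nodes, although it is the kernels that carry the time scales, delays and tail exponents of the system.

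In this paper we identify those kernels. The graph may have arbitrary cycles, including feedback from recorded to hidden nodes. The main contributions are:

1. For every graph, all kernels and generic weights, the recorded subprocesses determine all kernels up to one time shift per hidden node (Theorem 3.1). It suffices to know finitely many cumulant spectral densities near frequency zero. The competing process may have any graph, weights and kernels.
2. For completely monotone kernels, finitely many explicit inequalities on the interactions matrix suffice, and the kernels are determined exactly (Theorem 3.2). This covers the fractional Hawkes processes studied by Tang et al. (2026).
3. The hidden kernels can be estimated consistently from one long record, with no condition on their tails (Theorem 3.3).

Several ingredients come from earlier work. Our bispectrum formula is a Fourier version of the tree formula of Jovanović et al. (2015); see also Achab et al. (2018) and Kresin et al. (2026). That a triple product fixes a Fourier transform up to a linear phase is the principle of non-Gaussian deconvolution (Lii and Rosenblatt, 1982). A preliminary step uses the transcendence theorem of Ax (1971). The question itself parallels the identification of neural networks from their input–output maps (Albertini and Sontag, 1993; Fefferman, 1994), although here there is no input to control.

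Section 2 fixes notation. Section 3 introduces weighted spectra and uses them for identification and estimation. Section 4 gives examples and Section 5 discusses what remains open. The supporting propositions are proved in the Appendices.

## 2 Partially recorded Hawkes processes and preliminary notation

**Definition 1 (Partially recorded Hawkes process).** A $D$-variate Hawkes process $N$ has conditional intensities
$$\mu_i+\sum_{j=1}^D\nu_{ij}\int_{(-\infty,t)}g_{ij}(t-s)\,N_j(ds),\qquad i=1,\dots,D,$$
where $\mu_i>0$, $\nu_{ij}\ge0$, each $g_{ij}$ is a probability density on $(0,\infty)$, and the spectral radius satisfies $\rho(\nu)<1$. We always take the stationary version. Its graph has an edge $j\to i$ when $\nu_{ij}>0$, and kernels are specified only on edges. A nonempty set $O$ of nodes is *recorded*, and the other nodes are *hidden*. We write $N_O=(N_j)_{j\in O}$. A node is *visible* if it lies in $O$ or has a directed path to $O$.

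Invisible nodes have no effect on $N_O$ and can be discarded.

The process is a Poisson superposition of clusters (Hawkes and Oakes, 1974). Immigrants of type $j$ arrive at rate $\mu_j$, and an event of type $j$ at time $s$ has children of type $i$ at rate $\nu_{ij}g_{ij}(t-s)$. Let $\mathrm E_j$ refer to a cluster whose root has type $j$ and time $0$. Let $Z^i(\omega)$ be the sum of $e^{-\mathrm i\omega t}$ over the events of type $i$ in the cluster, root included.

The cumulants of a Poisson sum are the moments of its intensity measure. Hence the cumulant spectral densities of $N$ are
$$f_{j_1\cdots j_s}(\omega_1,\dots,\omega_{s-1})=\sum_{j=1}^D\mu_j\,\mathrm E_j\prod_{r=1}^sZ^{j_r}(\omega_r),\qquad \omega_1+\dots+\omega_s=0.\tag{2.1}$$
For $s=1$ this is the mean intensity. Proposition 2.1 of Tang et al. (2026) bounds (2.1) at frequency zero by $C_0^s(s-1)!$. In particular, cluster sizes have a finite exponential moment.

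Throughout, $N'$ denotes a second Hawkes process with the same recorded set $O$, and primes mark the quantities belonging to it.

**Definition 2 (Matching).** $N'$ *matches $N$ to order $s_0$* if $f'_{j_1\cdots j_s}=f_{j_1\cdots j_s}$ near the origin for all $s\le s_0$ and all $j_1,\dots,j_s\in O$.

If $N_O$ and $N'_O$ have the same law, then $N'$ matches $N$ to every order.

**Definition 3 (Shift equivalence).** $N$ and $N'$ are *shift equivalent* if $D'=D$ and, after relabelling the hidden nodes, $\mu'=\mu$, $\nu'=\nu$ and
$$g'_{ij}(t)=g_{ij}(t-\tau_i+\tau_j)\quad\text{a.e., for every edge }j\to i,\tag{2.2}$$
for some real numbers $\tau_k$ that vanish for $k\in O$.

Delaying all events of type $k$ by $\tau_k$ turns $N$ into $N'$ and leaves $N_O$ unchanged. Shift equivalent processes therefore cannot be distinguished from the record.

We shall use one standard uniqueness fact:

**(U)** If an integrable function is supported on a half-line and its Fourier transform vanishes on an interval, then the function vanishes a.e.

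## 3 Weighted spectra, identification of the kernels and estimation

The argument has three stages. First, we show that the record determines a family of spectra with a free weight attached to every node, hidden or not. Second, extreme values of these weights reveal certain minors of the transfer matrix, each up to its own time shift. Third, we show that for generic parameters these shifts must come from shifts of the nodes.

### 3.1 Weighted spectra

Put $H_{ij}(\omega)=\nu_{ij}\int e^{-\mathrm i\omega t}g_{ij}(t)\,dt$. Fix $c\in\mathbb R^D$ with $c_j>0$ on $O$ and $c_j=0$ elsewhere. For indeterminates $w=(w_1,\dots,w_D)$ and $W=\mathrm{Diag}(w)$, define
$$P(\omega)=\det(I-WH(\omega)),\qquad R(\omega)=(I-WH(\omega))^{-1},\qquad \Psi=R-I,$$
$$\lambda=R(0)W\mu,\qquad m_k(\omega)=\sum_ic_iR_{ik}(\omega)=\frac{Q_k(\omega)}{P(\omega)}.$$
The dependence on $w$ is suppressed.

Expand the determinants by rows. This shows that $P$ and $PR_{ik}$ have degree at most one in each $w_j$, that their coefficients are signed minors of $H(\omega)$ or zero, and that $PR_{ik}$ does not involve $w_k$. Thus
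$$Q_k(\omega)=\sum_{A\not\ni k}M_{k,A}(\omega)\,w^A,\qquad w^A=\prod_{a\in A}w_a.\tag{3.1}$$
Let $\partial_a=w_a\,\partial/\partial w_a$. Differentiating the matrix inverse gives
$$\partial_a\Psi_{il}=R_{ia}\Psi_{al},\qquad \partial_am_l=m_a\Psi_{al},\qquad \partial_a\lambda_l=R_{la}(0)\lambda_a.\tag{3.2}$$

The *weighted spectrum* and *weighted bispectrum* are the rational functions of $w$ given by
$$S_2(\omega)=\sum_l\lambda_l\,m_l(\omega)m_l(-\omega),\tag{3.3}$$
$$S_3=\sum_l\lambda_l\prod_{r=1}^3m_l(\omega_r)+\sum_{\mathrm{cyc}}\sum_{a,l}m_a(\omega_1)m_a(\omega_2)\,\Psi_{al}(-\omega_3)\,m_l(\omega_3)\,\lambda_l.\tag{3.4}$$
Here $\omega_1+\omega_2+\omega_3=0$, and "cyc" runs over the three cyclic permutations of the frequencies. At $w=(1,\dots,1)$ these are the Bartlett spectrum and the bispectrum of $\sum_jc_jN_j$ (Lemma A.1).

**Assumption 1.**

1. Every node is visible.
2. The column sums $\sum_i\nu_{ij}$, $j\notin O$, satisfy no nontrivial linear relation with integer coefficients of absolute value at most $14$.
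3. Every minor of $\nu$ is nonzero, unless it vanishes for all matrices supported on the edges of the graph.

Call $(k,A)$ *active* if $M_{k,A}$ is not the zero polynomial in $(c_j)_{j\in O}$ and the entries of $H$ on the edges. Call $c$ *admissible* if $M_{k,A}(0)\ne0$ for every active pair. Under Assumption 1(3), this excludes only finitely many hyperplanes.

**Proposition 3.1.** There is an integer $s_0=s_0(D)$ with the following property. Let $N$ satisfy Assumption 1, and let $N'$ have $D'\le D$ nodes and match $N$ to order $s_0$. Then $D'=D$ and, after relabelling the hidden nodes, $\mu'=\mu$ and $\nu'=\nu$. Moreover, for all frequencies near zero,
$$S_2'=S_2\quad\text{and}\quad S_3'=S_3\quad\text{as rational functions of }w.$$

**Proposition 3.2.** In the situation of Proposition 3.1, let $c$ be admissible. Then:

(a) $P'=P$.

(b) There are real numbers $\tau_{k,A}$ such that $M'_{k,A}(\omega)=e^{\mathrm i\tau_{k,A}\omega}M_{k,A}(\omega)$ near $\omega=0$, for all $k$ and $A$.

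The proofs are in Appendices A and B. The next lemma shows what remains to be done: $\tau_{k,A}$ must be shown not to depend on $A$.

**Lemma 3.1.** In the situation of Proposition 3.2, suppose that $Q_k'(\omega)=e^{\mathrm i\tau_k\omega}Q_k(\omega)$ near zero for every $k$. Then $N$ and $N'$ are shift equivalent, with shifts $\tau_k$.

*Proof.* We have $m_k'=e^{\mathrm i\tau_k\omega}m_k$. The identity $R=I+RWH$ gives
$$m_k=c_k+\sum_iw_im_iH_{ik},$$
and likewise for $N'$. Setting $w=0$ shows that $\tau_k=0$ on $O$. Comparing the two identities then gives
$$\sum_iw_im_i\,\big(e^{\mathrm i\tau_i\omega}H'_{ik}-e^{\mathrm i\tau_k\omega}H_{ik}\big)=0.$$

We claim that for small $\omega$ the power series $w_im_i$ are linearly independent. Given a nontrivial relation, choose among the nodes with nonzero coefficient a node $i$ closest to $O$. Let $i=i_0\to\dots\to i_d\in O$ be a shortest path. The monomial $w_{i_0}\cdots w_{i_d}$ occurs in $w_im_i$ with coefficient $c_{i_d}\prod_rH_{i_ri_{r-1}}(\omega)\ne0$. No other node $j$ of the relation lies on the path, so the monomial does not occur in $w_jm_j$. This is a contradiction.

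Hence $H'_{ik}=e^{\mathrm i(\tau_k-\tau_i)\omega}H_{ik}$ near zero, and (U) yields (2.2). ∎

### 3.2 Identification of the kernels

**Theorem 3.1 (Identification of all kernels).** Fix a directed graph on $D$ nodes, with loops allowed, and a recorded set $O$ for which every node is visible. Fix an arbitrary kernel $g_{ij}$ on each edge. There is a nonzero polynomial $\Pi(\mu,\nu)$ in the background rates and edge weights with the following property.

Let $N$ be a Hawkes process with this graph and these kernels, and with $\Pi(\mu,\nu)\ne0$. Let $N'$ be any Hawkes process with at most $D$ nodes. Then the following are equivalent:

1. $N_O'$ and $N_O$ have the same law.
2. $N'$ matches $N$ to order $s_0(D)$.
3. $N'$ and $N$ are shift equivalent.

*Proof.* We have seen that 3 implies 1 and that 1 implies 2. We construct $\Pi$ and prove that 2 implies 3.

*Step 1: twisted bispectra.* Let $p=(\mu,\nu,c)$ collect the background rates, the edge weights and $(c_j)_{j\in O}$. Regard these as free real variables, with the kernels fixed. For a real array $\tau=(\tau_{k,A})$, put
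$$Q_k^\tau(\omega)=\sum_Ae^{\mathrm i\tau_{k,A}\omega}M_{k,A}(\omega)w^A,\qquad m_k^\tau=Q_k^\tau/P.$$
Let $S_3^\tau$ be the expression (3.4) with $m$ replaced by $m^\tau$ and $\Psi_{al}$ replaced by
$$\frac{\partial_am_l^\tau}{m_a^\tau}=\frac{P\,\partial_aQ_l^\tau-Q_l^\tau\,\partial_aP}{P\,Q_a^\tau}.$$
By (3.2), $S_3^0=S_3$. We do not claim that $S_3^\tau$ belongs to a point process.

Write $S_3^\tau=U^\tau/\Delta^\tau$ over the common denominator
$$\Delta^\tau=P(0)\prod_{r=1}^3\Big[P(\omega_r)P(-\omega_r)\prod_aQ_a^\tau(-\omega_r)\Big].$$
Expanding all products gives a finite sum
$$E^\tau:=U^\tau\Delta^0-U^0\Delta^\tau=\sum_{n=1}^{n_0}\pi_n(p,w)\,e^{\mathrm i\langle\sigma_n(\tau),(\omega_1,\omega_2)\rangle}F_n(\omega_1,\omega_2).\tag{3.5}$$
Here the $\pi_n$ are polynomials, $\sigma_n(\tau)\in\mathbb R^2$, and the $F_n$ are products of Fourier transforms of the fixed kernels. Neither $\pi_n$ nor $F_n$ depends on $\tau$.

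*Step 2: the exceptional set.* Let $V_\tau$ be the space of $z\in\mathbb C^{n_0}$ for which $\sum_nz_ne^{\mathrm i\langle\sigma_n(\tau),\cdot\rangle}F_n$ vanishes near the origin. As $V_\tau$ has a finite basis, one neighbourhood serves for all its elements. Define the real algebraic set
$$\mathcal Z_\tau=\{p:\ (\pi_n(p,w))_n\in V_\tau\text{ for all }w\}.$$
Although $\tau$ ranges over a continuum, Lemma C.1 shows that only finitely many spaces $V_\tau$ occur. So only finitely many sets $\mathcal Z_\tau$ occur. Choose a nonzero real polynomial in $p$ that vanishes on all of them except the whole space.

Multiply this polynomial by the linear forms in Assumption 1(2), by the minors of $\nu$ that are not identically zero, and by $M_{k,A}(0)$ for all active pairs. The linear forms are nonzero because every hidden node has an outgoing edge. The product $\Pi_*(\mu,\nu,c)$ is therefore nonzero. Let $\Pi(\mu,\nu)$ be one of its nonzero coefficients as a polynomial in $c$.

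Now suppose that $\Pi(\mu,\nu)\ne0$ and that statement 2 holds. Choose $c$, positive on $O$, such that $\Pi_*$ does not vanish at $p_0=(\mu,\nu,c)$. Then Assumption 1 holds and $c$ is admissible.

Propositions 3.1 and 3.2 give $\lambda'=\lambda$, $P'=P$ and an array $\tau$ with $Q'_k=Q_k^\tau$ near frequency zero. These polynomials are nonzero because all nodes are visible. By (3.2) applied to $N'$, at $p_0$ we have
$$S_3^\tau=S_3'=S_3.$$
Thus $p_0\in\mathcal Z_\tau$. Since $\Pi_*(p_0)\ne0$, the set $\mathcal Z_\tau$ must be the whole space. In other words, **with this same $\tau$, the identity $E^\tau=0$ holds for all values of $p$**, at all small frequencies.

*Step 3: amplifying one node.* Fix a node $k$ and $x>0$. Starting from $p_0$, multiply $c_k$ and the $k$th column of $\nu$ by $x$, and divide $w_k$ by $x$. Stability is irrelevant here, since $E^\tau=0$ is an algebraic identity.

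Let $C$ be diagonal, with entry $x$ in position $k$ and $1$ elsewhere. The substitution replaces $WH$ by $C^{-1}WHC$, $c$ by $Cc$, and $W\mu$ by $C^{-1}W\mu$. Hence $P$ is unchanged, $\lambda_l$ is multiplied by $x^{-\delta_{lk}}$, and $Q_l$ is multiplied by $x^{\delta_{lk}}$. The last statement holds for each monomial of (3.1), so it also holds for $Q_l^\tau$.

It follows that the term of $S_3^\tau$ indexed by $(a,l)$ is multiplied by $x^{\delta_{ak}+\delta_{lk}}$, where terms of the first sum in (3.4) count as $a=l$. Since $Q_k^\tau$ does not involve $w_k$, the coefficient of $x^2$ is
$$\lambda_k\Big[1-\sum_{r=1}^3\frac{\partial_kP(-\omega_r)}{P(-\omega_r)}\Big]\prod_{r=1}^3\frac{Q_k^\tau(\omega_r)}{P(\omega_r)}.$$
By Step 2 this equals the same expression with $\tau=0$. The function $\lambda_k$ is nonzero, and the bracket equals $1$ at $w=0$. Therefore
$$\prod_{r=1}^3Q'_k(\omega_r)=\prod_{r=1}^3Q_k(\omega_r)\tag{3.6}$$
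as polynomials in $w$, for all small frequencies with sum zero.

*Step 4: conclusion.* Put $\chi(\omega)=Q_k'(\omega)/Q_k(\omega)\in\mathbb C(w)$, so that $\chi(0)=1$. Taking $\omega_2=0$ in (3.6) gives $\chi(\omega)\chi(-\omega)=1$. Hence $\chi(\omega_1+\omega_2)=\chi(\omega_1)\chi(\omega_2)$ near zero.

In particular, $\chi(\omega)=\chi(\omega/n)^n$ is an $n$th power in $\mathbb C(w)$ for every $n$. By unique factorization it does not depend on $w$. So the numbers $\tau_{k,A}$, for active $(k,A)$, have a common value $\tau_k$, and Lemma 3.1 applies. ∎

*Remark.* The shifts cancel in every self-excitation kernel and in every kernel between recorded nodes, so these are determined exactly. If zero belongs to the support of every kernel of both processes, all shifts vanish. The restriction $D'\le D$ is needed because a hidden subprocess can always be split in two by independent coin tosses.

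For the kernels most used in practice, the condition on the weights can be made explicit. A kernel is *completely monotone* if $g(t)=\int re^{-rt}\,\pi(dr)$ for a probability measure $\pi$ on $(0,\infty)$. Exponential, Omori and Mittag-Leffler densities have this form.

**Theorem 3.2 (Completely monotone kernels).** Let $N$ satisfy Assumption 1. Let $N'$ have at most $D$ nodes and match $N$ to order $s_0(D)$. If both processes have completely monotone kernels, then after relabelling the hidden nodes they have the same background rates, interactions matrix and kernels.

*Proof.* The Laplace transform $\int r(r+z)^{-1}\pi(dr)$ is analytic in the sector $|\arg z|<3\pi/4$, and is bounded and continuous on its closure. The same is therefore true of $M_{k,A}$ and $M'_{k,A}$ as functions of $z=\mathrm i\omega$.

Choose an admissible $c$ and let $(k,A)$ be active. By Proposition 3.2 and analytic continuation, $M'_{k,A}=e^{\tau_{k,A}z}M_{k,A}$ throughout the sector. Suppose $\tau_{k,A}\ne0$. Then one of the two functions, say $F$, decays exponentially on the positive axis.

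The function $F(z^{3/2})$ is bounded and analytic in the right half-plane, and decays faster than every exponential on the positive axis. Apply the Phragmén–Lindelöf principle to $e^{az}F(z^{3/2})$, first in each quadrant and then in the half-plane. It gives $|e^{az}F(z^{3/2})|\le\sup|F|$ for every $a>0$. So $F=0$, which contradicts $M'_{k,A}(0)=M_{k,A}(0)\ne0$.

Thus $Q_k'=Q_k$ for every $k$, and Lemma 3.1 applies with zero shifts. ∎

### 3.3 Estimation of the hidden kernels

Suppose $N_O$ is observed on $[0,T]$. For each $d\ge|O|$, let $\Theta_d$ be a possibly empty class of $d$-variate Hawkes processes. Assume that it is compact in the parameter
$$\vartheta=\big(\mu,(\nu_{ij}g_{ij})\big)\in(0,\infty)^d\times(L^1)^{d\times d}.$$
The classes may be infinite-dimensional.

Choose continuous functions $\varphi_n\ge0$ on $\mathbb R\times O$, supported in $[0,b_n]\times O$ with $b_n\ge1$, whose Laplace functionals determine the law of a stationary point process. A countable dense family will do. Let $L_n(\vartheta)$ be the Laplace functional of $N_O$ at $\varphi_n$, and put
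$$\hat L_n=\frac1T\int_0^T\exp\Big(-\sum_{j\in O}\int_0^T\varphi_n(s-t,j)\,N_j(ds)\Big)dt,\qquad \ell_T(\vartheta)=\sum_{n\ge1}\frac{|\hat L_n-L_n(\vartheta)|}{2^nb_n}.$$
Let $\hat D$ be the least $d$ with $\min_{\Theta_d}\ell_T\le T^{-1/4}$, and let $\hat\vartheta$ be a measurable minimizer over $\Theta_{\hat D}$. If there is no such $d$, define them arbitrarily.

**Theorem 3.3.** Let the true parameter $\vartheta_0$ belong to $\Theta_D$.

(a) If the true process satisfies the conditions of Theorem 3.1, then $\mathrm P(\hat D=D)\to1$. The distance from $\hat\vartheta$ to the set of parameters shift equivalent to $\vartheta_0$ tends to zero in probability.

(b) Suppose instead that $\Theta_D$ is a compact subset of a family with an injective $C^1$ parametrization by an open set $\mathcal U\subset\mathbb R^q$, compactness being taken in $\mathcal U$. Suppose that its members satisfy Assumption 1 and have completely monotone kernels, and that no two differ only by relabelling. Then there is an open dense set $\mathcal U_0\subset\mathcal U$ such that $\hat\vartheta-\vartheta_0=O_{\mathrm P}(T^{-1/2})$ whenever $\vartheta_0\in\mathcal U_0$.

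*Proof.* The bias of $\hat L_n$ is at most $b_n/T$. Adding a cluster with $r$ recorded events in $[0,T]$ changes $\hat L_n$ by at most $rb_n/T$. The Poincaré inequality bounds the variance of a Poisson functional by the integrated mean square of this change (Last and Penrose, 2017, Theorem 18.7). Hence
$$\operatorname{var}\hat L_n\le\frac{b_n^2}{T^2}\operatorname{var}\sum_{j\in O}N_j([0,T])\le\frac{Cb_n^2}T,$$
and $\ell_T(\vartheta_0)=O_{\mathrm P}(T^{-1/2})$. Define $\ell$ like $\ell_T$, with $L_n(\vartheta_0)$ in place of $\hat L_n$. Then $\sup|\ell_T-\ell|\le\ell_T(\vartheta_0)$.

Next we check the regularity of $L_n$. Extend $\varphi_n$ by zero to hidden types. The cluster representation gives $-\log L_n=\sum_j\mu_j\int u_j$, where the functions $u_j\ge0$ lie in $L^1\cap L^\infty$ and solve
$$u=1-e^{-\varphi_n-\mathcal Hu},\qquad(\mathcal Hu)_j(s)=\sum_i\nu_{ij}\int g_{ij}(t)u_i(s+t)\,dt.$$
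For two parameters,
$$|u-\tilde u|\le\mathcal H|u-\tilde u|+|(\mathcal H-\tilde{\mathcal H})\tilde u|.$$
Since $\rho(\nu)<1$, the solution $u$ is continuous in $\vartheta$. The linearized operator $I-(1-u)\mathcal H$ is invertible for the same reason, so the implicit function theorem makes $u$ continuously differentiable. Thus each $L_n$ is $C^1$ and $\ell$ is continuous.

(a) By Theorem 3.1 and compactness, $\ell$ is bounded away from zero on $\Theta_d$ for each $d<D$. This gives $\mathrm P(\hat D=D)\to1$. On that event, $\ell(\hat\vartheta)\le2\ell_T(\vartheta_0)$. All zeros of $\ell$ in $\Theta_D$ are shift equivalent to $\vartheta_0$, and compactness gives the claim.

(b) Consistency follows in the same way from Proposition 3.1 and Theorem 3.2. The latter also shows that $(L_n)_n$ is injective on $\mathcal U$.

The dimension $r$ of the span of the gradients $\nabla L_n$ is lower semicontinuous, so it is locally constant on an open dense set $\mathcal U_0$. Near a point of $\mathcal U_0$, choose $r$ of the functions with independent gradients. All the $L_n$ are constant on their connected level manifolds, which have dimension $q-r$. Injectivity forces $r=q$.

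For $\vartheta_0\in\mathcal U_0$ we therefore have $\ell(\vartheta)\ge\epsilon|\vartheta-\vartheta_0|$ locally, for some $\epsilon>0$. The bound $\ell(\hat\vartheta)\le2\ell_T(\vartheta_0)$ gives the rate. ∎

## 4 Examples

### 4.1 The Bartlett spectrum is not enough

Let node 1 be recorded, and let the only edge be $2\to1$, with weight $a$ and kernel $\beta e^{-\beta t}$. Then $N_1$ has intensity $\bar\lambda=\mu_1+a\mu_2$ and spectrum
$$\bar\lambda\,\frac{\gamma^2+\omega^2}{\beta^2+\omega^2},\qquad\gamma^2=\beta^2\big(1+a^2\mu_2/\bar\lambda\big).$$
These are also the intensity and spectrum of a univariate Hawkes process with kernel $\gamma e^{-\gamma t}$ and branching ratio $1-\beta/\gamma$. For every choice of weights, the Whittle likelihood cannot separate this hidden drive from self-excitation. Theorem 3.2 shows that higher-order spectra do.

### 4.2 Bivariate fractional Hawkes process

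Model FH5 of Tang et al. (2026) has four different Mittag-Leffler kernels and
$$\nu=\begin{pmatrix}0.3&1\\0.5&0.2\end{pmatrix}.$$
All entries and the determinant are nonzero, so Assumption 1 holds with $O=\{1\}$ and with $O=\{2\}$. By Theorem 3.2, either subprocess alone determines all fourteen parameters of the model. These include the tail exponent with which the hidden subprocess excites itself.

### 4.3 Exceptional weights exist

Take $O=\{1\}$ and the edges $3\to2$, $3\to1$ and $2\to1$, with $\nu_{12}=\nu_{13}=a$ and $\nu_{23}=b$. For any kernel $g$, let $g_{12}=g$ and $g_{13}=g(\cdot-1)$. Let $g_{23}$ be uniform on $[1,2]$ in $N$ and uniform on $[0,1]$ in $N'$. All other parameters are common to both processes.

Call a time a *source* if it is an event of type 2, or lies one unit after an event of type 3. Every source produces recorded events through the same function $ag$.

In $N$, an event of type 3 creates one source and a Poisson process of further sources, of rate $b$, on the unit interval to its right. In $N'$ that interval lies to its left. In both cases the groups of $n$ sources have intensity measure
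$$\mu_3e^{-b}b^{n-1}\,\mathbf 1\{t_1<\dots<t_n<t_1+1\}\,dt_1\cdots dt_n.$$
Hence $N_1$ and $N_1'$ have the same law. The processes are not shift equivalent, because the kernels into node 1 force $\tau_2=\tau_3=0$.

Assumption 1 holds when $b/a$ is irrational. So the exceptional set in Theorem 3.1 cannot be removed, and Theorem 3.2 fails without a condition on the kernels. The example also shows that knowing the graph and all its weights does not by itself determine the kernels.

## 5 Discussion and outlook

For generic weights, hiding subprocesses loses no information about the upstream kernels beyond labels and time origins. In particular, suppose the test of Tang et al. (2026) finds two recorded subprocesses dependent. Their joint law then determines whether they excite each other directly, through hidden intermediaries, or share a hidden driver, and it determines the kernels along each route up to the shifts in (2.2).

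Three questions remain open. First, the polynomial $\Pi$ depends on the kernels and is not explicit, and we have not classified the exceptions. Second, the order $s_0(D)$ comes from Hilbert's basis theorem, and we give no bound for it. Third, Theorem 3.3 gives neither a nonparametric rate nor an efficient algorithm. The record length required may grow quickly with the distance of a hidden node from $O$.

# Appendices

## A Results concerning the weighted spectra

### A.1 Exponential tilting

Let $\xi=(\xi_j)_{j\in O}$ count the recorded events of a cluster, and put $Z=\sum_jc_jZ^j$. For $\theta\in\mathbb R^O$ near zero, define
$$v_j(\theta)=\mathrm E_je^{\theta\cdot\xi},\qquad y_j=\log v_j,\qquad K(\theta)=\sum_j\mu_j(v_j-1).$$
These functions are analytic, and $v_j$ is nonconstant when $j$ is visible. Set $\theta_j=0$ for hidden $j$. Conditioning on the first generation gives
$$y_j=\theta_j+\sum_i\nu_{ij}(v_i-1).\tag{A.1}$$

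**Lemma A.1.** For $s=2,3$, frequencies with sum zero, and $\theta$ near zero,
$$\sum_j\mu_j\mathrm E_j\Big[e^{\theta\cdot\xi}\prod_{r=1}^sZ(\omega_r)\Big]=S_s\big|_{w=v(\theta)}.\tag{A.2}$$

*Proof.* Put $w=v(\theta)$ and reweight the law of a cluster of type $j$ by $e^{\theta\cdot\xi}/v_j$. The children of the root, marked by their subclusters, form a Poisson process. The reweighting multiplies the intensity of children of type $i$ by $v_i$, and reweights their subclusters in the same way. The new law $\tilde{\mathrm E}_j$ is therefore the cluster law for the interactions matrix $W\nu$. The left side of (A.2) becomes $\sum_jw_j\mu_j\tilde{\mathrm E}_j\prod_rZ(\omega_r)$.

Under $\tilde{\mathrm E}_j$, the variable $Z-c_j$ is a Poisson sum. Its joint cumulant at frequencies $\omega_1,\dots,\omega_n$ is
$$\sum_iw_iH_{ij}(\omega_1+\dots+\omega_n)\,\tilde{\mathrm E}_i\prod_{r=1}^nZ(\omega_r).$$
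For $n=1$ and $n=2$, solving the resulting linear systems gives
$$\tilde{\mathrm E}_lZ(\omega)=m_l(\omega),\qquad\tilde{\mathrm E}_lZ(\omega_1)Z(\omega_2)=\sum_am_a(\omega_1)m_a(\omega_2)R_{al}(\omega_1+\omega_2).$$
This proves the case $s=2$. The second cumulant is the same sum with $\Psi$ in place of $R$.

The third moments $X_l=\tilde{\mathrm E}_l\prod_{r=1}^3Z(\omega_r)$ consequently satisfy
$$X_l-\sum_iw_i\nu_{il}X_i=\prod_rm_l(\omega_r)+\sum_{\mathrm{cyc}}\sum_am_a(\omega_1)m_a(\omega_2)\Psi_{al}(-\omega_3)m_l(\omega_3).$$
Multiply by $\lambda_l$, sum over $l$, and use $(I-W\nu)\lambda=W\mu$. ∎

### A.2 Linear independence of exponentials

We use the following theorem of Ax (1971, Theorem 3, applied to power series). If $\eta_1,\dots,\eta_d\in\mathbb C[[\theta]]$ have no constant term and are linearly independent over $\mathbb Q$, then
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(\eta_1,\dots,\eta_d,e^{\eta_1},\dots,e^{\eta_d})\ge d+\operatorname{rank}(\partial\eta_i/\partial\theta_j).$$

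**Lemma A.2.** Let $\Lambda$ be the additive group generated by all the $\theta_j$, $y_j$ and $y_j'$. The series $e^y$, $y\in\Lambda$, are linearly independent over $\mathbb C(\theta)$.

*Proof.* The group is finitely generated and torsion-free, so it has a basis $\eta_1,\dots,\eta_d$. The Jacobian of this basis has rank $|O|$, since $\Lambda$ contains the coordinates $\theta_j$.

Every $v_j$ and $v'_j$ is a Laurent monomial in the $e^{\eta_i}$. By (A.1), therefore, $\mathbb C(\eta,e^\eta)=\mathbb C(\theta,e^\eta)$. Ax's theorem shows that the $|O|+d$ generators on the right are algebraically independent. Distinct elements of $\Lambda$ exponentiate to distinct Laurent monomials in the $e^{\eta_i}$, and the claim follows. ∎

### A.3 Proof of Proposition 3.1

*Choice of $s_0$.* Repeated differentiation of (A.1) shows that the Taylor coefficients of $v$ are polynomials in $\nu$ and $1/\det(I-\nu)$. Let $\Phi$ be a polynomial of degree at most $14$ in each of $D$ variables, with indeterminate coefficients. The Taylor coefficients of $K-K'$, and those of $\Phi(v(\theta))$, then lie in finitely generated $\mathbb C$-algebras.

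By Hilbert's basis theorem there is an $n_1$ such that, for all values of the parameters, either series vanishes identically once its coefficients up to order $n_1$ vanish. There are finitely many choices of $O$ and $D'\le D$, so $n_1$ may be taken to depend only on $D$. Put $s_0=n_1+3$.

*Distinct monomials.* Let $n\in\mathbb Z^D$ satisfy $|n_j|\le14$ and $\sum_jn_jy_j=0$. By (A.1),
$$\sum_{j\in O}n_j\theta_j+\sum_i(\nu n)_i(v_i-1)=0.$$
All the $v_i$ are nonconstant. By Lemma A.2, the numbers $(\nu n)_i$ sum to zero over each set of indices sharing the same series $v_i$. Hence $n_j=0$ on $O$, and $\sum_i(\nu n)_i=0$. Assumption 1(2) now gives $n=0$.

In particular, the $v_j$ are distinct. By Lemma A.2 again, the monomials $\prod_jv_j^{n_j}$ with $0\le n_j\le14$ are linearly independent.

*Matching the nodes.* By (2.1), the derivatives of $K$ at zero are the recorded cumulant spectra at frequency zero. Hence $K=K'$. Lemma A.2 and $\mu_j>0$ imply that each of the $D$ distinct series $v_j$ occurs among the $v'_k$. So $D'=D$, and after relabelling $v'=v$ and $\mu'=\mu$. Comparing (A.1) for the two processes, again by Lemma A.2, gives $\nu'=\nu$ and shows that the relabelling fixes $O$.

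*Freeing the weights.* Fix small frequencies and $s\in\{2,3\}$. Put (3.3) or (3.4) over a common denominator consisting of at most seven factors $P(\cdot)$. Numerator and denominator then have degree at most seven in each variable. So the cross-multiplied numerator $\Phi(w)$ of $S_s-S'_s$ has degree at most $14$ in each variable.

By (2.1), a derivative of order $n$ of (A.2) at $\theta=0$ is a linear combination of recorded cumulant spectra of order $n+s$, with $n$ frequencies equal to zero. Thus $\Phi(v(\theta))$ vanishes to order $n_1$, and hence identically. The linear independence of the monomials gives $\Phi=0$. ∎

## B Results concerning the determinant and the minors

### B.1 Proof of Proposition 3.2(a)

Fix $j$, and fix $w_i\in(0,1)$ for $i\ne j$. The Schur complement formula gives
$$P(\omega)=P(\omega)|_{w_j=0}\,\big(1-w_j\phi(\omega)\big),$$
and the first factor does not vanish. By the Neumann series, $\phi$ is the Fourier transform of an integrable function $\psi\ge0$ on $(0,\infty)$, obtained by summing over walks that first return to $j$.

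We show that $\phi'=\phi$. Since $\nu'=\nu$, we have $\phi'(0)=\phi(0)$. If this value is zero, both functions vanish. Suppose it is positive.

As a function of $w_j$,
$$S_2(\omega)=\frac{B(w_j,\omega)}{(1-w_j\phi(0))(1-w_j\phi(\omega))(1-w_j\phi(-\omega))},$$
where $B$ is a polynomial in $w_j$ whose coefficients are continuous in $\omega$.

Take $\omega=0$ and let $w_j\uparrow1/\phi(0)$. Before the limit, $\rho(W\nu)<1$, so all terms of (3.3) are nonnegative. Moreover,
$$R_{jj}=\frac1{1-w_j\phi(0)},\qquad\lambda_j\ge w_j\mu_jR_{jj},\qquad m_j=R_{jj}\,m_j|_{w_j=0},$$
and the last factor is positive because $j$ is visible. Hence $S_2(0)$ has a pole of order three, which means $B(1/\phi(0),0)\ne0$.

By continuity, none of the three factors of the denominator cancels when $\omega$ is small. Comparing the poles of $S_2$ and $S'_2$, with multiplicity, gives
$$\phi'(\omega)\in\{\phi(\omega),\overline{\phi(\omega)}\}\qquad\text{for }|\omega|<\epsilon.$$

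Suppose $\phi'\not\equiv\phi$. By (U), the two functions differ on a dense set. So $\phi'=\bar\phi$ on $(-\epsilon,\epsilon)$, by continuity. Integrating $\operatorname{Im}(\phi+\phi')=0$ over $(0,\epsilon)$ gives
$$\int_0^\infty\big(\psi(t)+\psi'(t)\big)\frac{1-\cos\epsilon t}t\,dt=0,$$
where $\psi'$ is the function belonging to $N'$. This contradicts $\phi(0)>0$.

Thus the rational function $P/P|_{w_j=0}$ is the same for both processes, for every $j$. Setting the variables to zero one at a time gives $P'=P$. ∎

### B.2 Proof of Proposition 3.2(b)

Both $H$ and $H'$ are supported on the same edges, so $M_{k,A}=M'_{k,A}=0$ for inactive pairs. Fix an active pair $(k,A)$.

Set $w_b=0$ for $b\notin A\cup\{k\}$. Then $\lambda_b=0$ and $\Psi_{bl}=0$, so the sums in (3.4) run over $A\cup\{k\}$.

Give $w_a$ degree $1$ for $a\in A$, and give $w_k$ degree $-D$. For a polynomial $F$, let $\deg F$ be the largest degree of its monomials, with $\deg0=-\infty$. For a quotient, take the difference of the degrees. The degree is additive on products, and the operators $\partial_a$ do not increase it.

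Both $H(\omega)$ and $H'(\omega)$ tend to $\nu$ as $\omega\to0$. By Assumption 1(3) and admissibility, the sets of monomials occurring in $P$, $PR_{al}$, $P\Psi_{al}$ and $Q_l$ are therefore the same for all small $\omega$ and for both processes. We may thus omit frequencies when computing degrees.

From (3.2) we obtain
$$\deg(m_aR_{al})\le\deg m_l,\qquad\deg(R_{al}\lambda_l)\le\deg\lambda_a,\tag{B.1}$$
and the same bounds with $\Psi$ in place of $R$.

The polynomial $Q_k$ has degree $|A|$, attained only by $w^A$. For $l\in A$, the polynomial $Q_l$ does not involve $w_l$ and so has smaller degree. Also, $P\Psi_{kk}$ is divisible by $w_k$, while $\deg P\ge0$. Hence
$$\deg m_l<\deg m_k\quad(l\in A),\qquad\deg\Psi_{kk}<0.\tag{B.2}$$

Apply $\partial_k$ to a term $m_am_a\Psi_{al}m_l\lambda_l$ of (3.4). By (3.2), the result is a sum of terms of four kinds:
$$m_am_a\Psi_{al}m_lR_{lk}\lambda_k,\qquad m_am_aR_{ak}\Psi_{kl}m_l\lambda_l,$$
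$$m_k\Psi_{ka}m_a\Psi_{al}m_l\lambda_l,\qquad m_am_a\Psi_{al}m_k\Psi_{kl}\lambda_l.$$
Two applications of (B.1) bound the degree of each by
$$\deg(\lambda_km_km_am_l).$$
The same bound holds, with $a=l$, for the derivative of a term $\lambda_lm_lm_lm_l$ of the first sum.

By (B.2), this bound is smaller than $\deg(\lambda_km_k^3)$ unless $a=l=k$. In that case write $R_{kk}=1+\Psi_{kk}$. Every term other than $\lambda_k\prod_rm_k(\omega_r)$ then contains a factor $\Psi_{kk}$, and has smaller degree too. We have shown that
$$\partial_kS_3=\lambda_k\prod_{r=1}^3\frac{Q_k(\omega_r)}{P(\omega_r)}+\text{terms of smaller degree}.$$

The same holds for $N'$. Since $S_3'=S_3$, $\lambda'=\lambda$ and $P'=P$, comparing leading terms gives
$$\prod_{r=1}^3M'_{k,A}(\omega_r)=\prod_{r=1}^3M_{k,A}(\omega_r).$$

Near zero, the function $\chi=M'_{k,A}/M_{k,A}$ is continuous, with $\chi(0)=1$ and $\chi(-\omega)=\overline{\chi(\omega)}$. Taking $\omega_2=0$ gives $|\chi|=1$. It follows that $\chi(\omega_1+\omega_2)=\chi(\omega_1)\chi(\omega_2)$. The continuous local solutions of this equation are $\chi(\omega)=e^{\mathrm i\tau\omega}$ with $\tau$ real. ∎

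## C Linear relations with unknown time shifts

**Lemma C.1.** Let $F_1,\dots,F_n$ be continuous functions on $\mathbb R^2$. For $\sigma\in(\mathbb R^2)^n$, put
$$V(\sigma)=\Big\{z\in\mathbb C^n:\ \sum_jz_je^{\mathrm i\langle\sigma_j,\omega\rangle}F_j(\omega)=0\text{ for all }\omega\text{ near }0\Big\}.$$
Only finitely many distinct spaces $V(\sigma)$ occur.

*Proof.* Let $\mathcal R$ be the ring of finite linear combinations of the functions $e^{\mathrm i\langle\gamma,\omega\rangle}$, $\gamma\in\mathbb R^2$. Its elements are real-analytic. It is therefore an integral domain, and each nonzero element is nonzero on a dense set. Let
$$\mathcal M=\Big\{u\in\mathcal R^n:\ \sum_ju_jF_j=0\text{ near }0\Big\}.$$
If $u\in\mathcal R^n$ and $au\in\mathcal M$ for some nonzero $a\in\mathcal R$, then $u\in\mathcal M$ by continuity. So $\mathcal M$ is the intersection of $\mathcal R^n$ with the linear span of $\mathcal M$ over the fraction field of $\mathcal R$.

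That span is the solution set of finitely many linear equations $\sum_ja_{rj}u_j=0$. After clearing denominators, we may write
$$a_{rj}=\sum_{\gamma\in\Gamma}a_{rj\gamma}\,e^{\mathrm i\langle\gamma,\omega\rangle}$$
with one finite set $\Gamma$. None of these objects depends on $\sigma$.

Distinct exponentials are linearly independent. Hence $z\in V(\sigma)$ if and only if
$$\sum_{(j,\gamma):\ \sigma_j+\gamma=\zeta}a_{rj\gamma}\,z_j=0\qquad\text{for every }r\text{ and every }\zeta\in\mathbb R^2.$$
These equations depend on $\sigma$ only through the partition of the finite set $\{1,\dots,n\}\times\Gamma$ by the value of $\sigma_j+\gamma$. There are finitely many such partitions. ∎
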